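\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\rF}{\mathrm F}
\newcommand{\rP}{\mathrm P}
\newcommand{\rD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Uo}{\overline U_\tau}
\newcommand{\Uu}{\underline U_\tau}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Existence and ill-posedness for doubly nonlinear equations]{Doubly nonlinear evolution equations: a general existence theorem, and ill-posedness for convex energies}
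\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the existence theorem of Mielke, Rossi and Savar\'e for doubly nonlinear evolution equations to every separable Banach space with the Radon--Nikod\'ym property, and to dissipation potentials that may be infinite and need not be radially differentiable. This class of spaces is optimal. We then show that the chain rule cannot be dropped, and that convexity of the energy cannot replace compactness. For every nonquadratic integral dissipation with $p$-growth, there is a convex Lipschitz energy on $L^p(0,1)$ with no solution, and a convex energy with compact sublevels with two solutions. In particular, gradient flows of convex functionals on $L^p$, $p\ne2$, may fail to exist and may fail to be unique.
\end{abstract}

\maketitle

\section{Introduction}
Our subject is the Cauchy problem
\begin{equation}\label{dne}
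\partial\Psi_{u(t)}(u'(t))+\rF_t(u(t))\ni0\quad\text{in }V^*\quad\text{for a.a. }t\in(0,T),\qquad u(0)=u_0 .
\end{equation}
Here $V$ is a separable Banach space, $\Psi_u$ is a convex dissipation potential with superlinear growth, and $\rF_t$ is a subdifferential of an energy $\cE_t$, possibly nonsmooth and nonconvex.

After the work \cite{CV90,Col} on convex energies, Mielke, Rossi and Savar\'e proved existence for a broad class of nonconvex ones \cite[Thm.~4.4]{MRS}. They take $V$ reflexive, and $\Psi_u$ finite and \emph{radially differentiable}: $\lambda\mapsto\Psi_u(\lambda v)$ is differentiable on $(0,\infty)$ for every $v$. The conjugate $\Psi_u^*$ is also superlinear. The energy has compact sublevels and satisfies a sum rule, a closedness condition and a chain rule. We determine which of these requirements can be removed.

\begin{enumerate}[\bf 1.]
\item \textbf{\emph{Spaces and potentials.}}
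Several extensions are known. Mielke and Rossi \cite{MR} obtain De Giorgi's discrete energy estimate without radial differentiability in reflexive spaces, by Moreau--Yosida regularization. Pinzi, Riva and Savar\'e \cite{PRS} use a duality method in reflexive spaces, and admit the value $+\infty$ when $0$ is interior to the domain of the potential. Ruf \cite{Ruf} works in duals of separable spaces and admits infinite values and noncoercive conjugates. He reaches the most degenerate potentials through a second, time-continuous approximation.

Theorem~\ref{th:main} holds in every separable space with the Radon--Nikod\'ym property (RNP), including those that embed in no separable dual \cite{BD}. It fails in every other separable space (Theorem~\ref{th:rnp}). It needs no finiteness or radial differentiability of $\Psi_u$, no coercivity of $\Psi_u^*$, and no convergence of energies in the closedness condition. It also gives convergence of the unregularized minimizing movement scheme. We do not treat the explicitly time-dependent potentials of \cite{PRS,Ruf}, nor the weak$^*$ setting of \cite{Ruf}.

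\item \textbf{\emph{The chain rule.}}
For a quadratic potential and a convex-valued subdifferential, solutions exist without a chain rule \cite{AC,RS}. Theorem~\ref{th:chain} shows that an arbitrarily small smooth perturbation of the potential destroys this, already in $\R^3$.

\item \textbf{\emph{Convexity in place of compactness.}}
If $V$ is a Hilbert space, $\Psi=\frac12\|\cdot\|^2$ and $\cE$ is convex, then \eqref{dne} is well posed without any compactness \cite{Bre}. One would most like an existence theorem that contains this one too. The well-posedness of gradient flows of convex functionals in non-Hilbertian spaces is a question going back to the introduction of \cite{AGS}, and it is recorded as open in \cite{Shi}.

Theorem~\ref{th:convex} answers it in the negative. Among the potentials $\Psi(v)=\int_0^1\psi(v)$ with $p$-growth, \emph{only the quadratic ones} give existence for all convex energies, and only they give uniqueness. Nonuniqueness for particular pairs of potentials was known \cite{Col}; here $\psi$ is prescribed. The final step of the nonexistence proof is in the spirit of the counterexamples to Peano's theorem in \cite{Yor,God}. The difficulty is to produce such behavior with two convex, autonomous potentials.
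\end{enumerate}

\head{Plan of the paper.}
Section~\ref{s:main} contains the assumptions and statements. Section~\ref{s:convex} treats convex energies in $L^p$, and Section~\ref{s:further} gives the other two counterexamples. The existence theorem is proved in Section~\ref{s:proofs}, independently of the preceding two sections.

\head{Basic set-up and notation.}
The energy $\cE:[0,T]\times V\to[1,+\infty]$ has domain $[0,T]\times D$, and $\cG(u):=\sup_t\cE_t(u)$. We write $u_n\Rightarrow u$ if $u_n\weakto u$ and $\sup_n\cG(u_n)<\infty$. Measurability in $V^*$ refers to the weak$^*$ topology. A \emph{solution} of \eqref{dne} is a curve in $W^{1,1}(0,T;V)$ that satisfies it. The indicator function of a set $A$ is $I_A$.

\section{Main results}\label{s:main}
\subsection{Assumptions}
\head{Dissipation potentials.}
For $u\in D$, the map $\Psi_u:V\to[0,+\infty]$ is convex and lower semicontinuous (l.s.c.), with $\Psi_u(0)=0$. We require
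\begin{gather}
c_{R,M}:=\sup\{\Psi_u^*(\xi):\ \cG(u)\le R,\ \|\xi\|_*\le M\}<\infty\quad\text{for all }R,M>0,\tag{$\Psi_1$}\label{P1}\\
\limsup_{n\to\infty}\Psi^*_{u_n}(\xi)\le\Psi_u^*(\xi)\quad\text{whenever }u_n\Rightarrow u\text{ and }\xi\in V^*.\tag{$\Psi_2$}\label{P2}
\end{gather}
Condition \eqref{P1} says that $\Psi_u$ is superlinear, uniformly on energy sublevels.

\head{The energy.}
Following \cite{MRS}, we are given a map $\rF:[0,T]\times D\rightrightarrows V^*$ with Borel graph, and a Borel function $\rP_t(u,\xi)$ on that graph, which stands for $\partial_t\cE$. We define the \emph{slope} and its relaxation by
\[
\cS_t(z,u):=\inf_{\xi\in\rF_t(u)}\big(\Psi_z^*(-\xi)-\rP_t(u,\xi)\big),\qquad
\overline\cS_t(u):=\inf\Big\{\liminf_{n\to\infty}\cS_t(z_n,u_n):\ z_n,u_n\Rightarrow u\Big\}.
\]
\begin{description}
\item[(E1) Coercivity] All the sets $\{u:\ \cE_t(u)\le c,\ \|u\|\le R\}$ are weakly compact.
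\item[(E2) Time-dependence] For some $C_1>0$, all $u\in D$, and all $\xi\in\rF_t(u)$,
\[
|\cE_t(u)-\cE_s(u)|\le C_1\cE_t(u)|t-s|,\qquad
\liminf_{h\downarrow0}\frac{\cE_{t+h}(u)-\cE_t(u)}h\le\rP_t(u,\xi)\le C_1\cG(u).
\]
\item[(E3) Sum rule] Every minimizer $w$ of $\cE_t+g$ satisfies $0\in\rF_t(w)+\partial g(w)$, in one of the following two senses:
\begin{enumerate}[(a)]
\item for all convex Lipschitz functions $g:V\to\R$;
\item for all $g=r\Psi_z((\cdot-z)/r)$ with $z\in D$, $r>0$, every $\Psi_z$ being finite and radially differentiable.
\end{enumerate}
\item[(E4) Closedness of the slope] We have $\overline\cS_t(u)=\cS_t(u,u)$, and the infimum defining $\cS_t(u,u)$ is attained when it is finite.
\item[(E5) Chain-rule inequality] Let $u\in W^{1,1}(0,T;V)$ with $\sup_t\cG(u(t))<\infty$. Let $\xi$ be measurable, with $\xi(t)\in\rF_t(u(t))$ a.e.\ and $\int_0^T(\Psi_u(u')+\Psi_u^*(-\xi))\dd t<\infty$. Then $t\mapsto\cE_t(u(t))$ is absolutely continuous, and
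\[
\tfrac{\mathrm d}{\mathrm dt}\cE_t(u(t))\ge\la\xi(t),u'(t)\ra+\rP_t(u(t),\xi(t))\quad\text{a.e.}
\]
\end{description}

Condition (E3a) does not involve $\Psi$. It holds for the subdifferential of a convex energy and for the Clarke subdifferential of a locally Lipschitz one. It also holds under the hypotheses of \cite[Prop.~4.2]{MRS}, whose proof applies to every convex Lipschitz $g$. Alternative (E3b) is included so that the theorem of \cite{MRS} is covered as stated.

\subsection{Approximation}
For $\tau=T/N$ and $t_n=n\tau$, we set $U^0_\tau=u_0$ and choose
\begin{equation}\label{scheme}
U_\tau^n\in\mathop{\rm Argmin}_{w\in V}\Big\{\tau\Psi_{U_\tau^{n-1}}\Big(\frac{w-U_\tau^{n-1}}\tau\Big)+\cE_{t_n}(w)\Big\},\qquad n=1,\dots,N.
\end{equation}
Minimizers exist by \eqref{P1} and (E1). We put $\Uo=U_\tau^n$ and $\Uu=U_\tau^{n-1}$ on $(t_{n-1},t_n]$, and $\Uo(0)=\Uu(0)=u_0$. The piecewise affine interpolant is $U_\tau$.

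\subsection{Main existence result}
\begin{theorem}[Existence]\label{th:main}
Let $V$ be a separable Banach space with the RNP. Assume \eqref{P1}, \eqref{P2} and {\rm(E1)--(E3)}, and let $u_0\in D$. Every sequence of solutions of \eqref{scheme} with $\tau\to0$ has a subsequence such that $\Uo(t)\Rightarrow u(t)$ for all $t$, where $u\in W^{1,1}(0,T;V)$ and $u(0)=u_0$. The convergence is uniform in norm if the sets in {\rm(E1)} are norm compact. Moreover:
\begin{enumerate}[\rm(i)]
\item There is $\rho\in L^1(0,T)$ with $\rho(t)\ge\overline\cS_t(u(t))$ a.e., such that
\begin{equation}\label{edi}
\int_0^t\big(\Psi_u(u')+\rho\big)\dd r+\cE_t(u(t))\le\cE_0(u_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\item If {\rm(E4)} and {\rm(E5)} also hold, then $u$ solves \eqref{dne}. More precisely, there is a measurable $\xi$ with $\xi(t)\in\rF_t(u(t))\cap(-\partial\Psi_{u(t)}(u'(t)))$ a.e., such that for $0\le s\le t\le T$
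\begin{equation}\label{edb}
\int_s^t\big(\Psi_u(u')+\Psi_u^*(-\xi)\big)\dd r+\cE_t(u(t))=\cE_s(u(s))+\int_s^t\rP_r(u,\xi)\dd r .
\end{equation}
In addition, $\cE_t(\Uo(t))\to\cE_t(u(t))$ and $\int_s^t\Psi_{\Uu}(U_\tau')\dd r\to\int_s^t\Psi_u(u')\dd r$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{MRS}]\label{rem:MRS}
The hypotheses of \cite[Thm.~4.4]{MRS} imply ours, after adding a constant to the energy. Conditions \eqref{P1}, (E1), (E2), (E3b) and (E5) are immediate, and compactness of sublevels turns $u_n\Rightarrow u$ into strong convergence.

For \eqref{P2}, almost maximizers $v_n$ in the definition of $\Psi_{u_n}^*(\xi)$ are bounded. One passes to a weak limit in the Mosco lower bound for $\Psi_{u_n}$.

For (E4), let $z_n,u_n\Rightarrow u$ with $\cS_t(z_n,u_n)\to\ell<\infty$, and take almost minimizers $\xi_n$. They are bounded, because the conjugates are superlinear. Along a subsequence $\xi_n\weakto\xi$, and the energies and the values of $\rP$ converge. Condition (4.E$_6$) of \cite{MRS} and the Mosco lower bound for $\Psi^*_{z_n}$ give $\xi\in\rF_t(u)$ and $\Psi_u^*(-\xi)-\rP_t(u,\xi)\le\ell$. Constant sequences give the attainment.

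In this setting $\xi\in L^1(0,T;V^*)$, so we recover the solution pairs of \cite{MRS}. We make no claim on the convergence of discrete forces.
\end{remark}

\begin{example}
Let $\Omega\subset\R^3$ be bounded and open, $V=H_0^1(\Omega)$, and $\cE(u)=1+\int_\Omega(\frac12|\nabla u|^2+(u^2-1)^2)$. Then $\cE$ is of class $C^1$, and $\rF=\rD\cE$ is weakly sequentially continuous. Hence Theorem~\ref{th:main} applies to \emph{every} convex l.s.c.\ superlinear $\Psi:V\to[0,+\infty]$ with $\Psi(0)=0$. This includes irreversibility constraints $u'\ge0$ and pointwise speed limits $|u'|\le1$, for which the domain of $\Psi$ has empty interior.
\end{example}

\subsection{Sharpness of the assumptions}
In the next three results $\Psi$ does not depend on the state, $\cE$ does not depend on time, and $\rP=0$.

\begin{theorem}[The space]\label{th:rnp}
On every separable Banach space without the RNP there is a system that satisfies \eqref{P1}, \eqref{P2} and {\rm(E1)--(E5)}, has norm compact energy sublevels, and has no solution for some $u_0\in D$.
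\end{theorem}

\begin{theorem}[The chain rule]\label{th:chain}
There are a smooth, uniformly convex potential $\Psi$ and a coercive Lipschitz energy $\cE$ on $\R^3$ such that \eqref{dne}, with $\rF$ the Clarke subdifferential and $u_0=0$, has no solution for any $T>0$. The difference $\Psi^*-\frac12|\cdot|^2$ belongs to $C_c^\infty(\R^3)$ and can be taken arbitrarily small in any $C^k$ norm.
\end{theorem}

Here all the hypotheses of Theorem~\ref{th:main}, and of \cite[Thm.~4.4]{MRS}, hold except the chain rule.

For the last result, let $1<p<\infty$ and $V=L^p(0,1)$. Let $\psi:\R\to[0,\infty)$ be convex, with $\psi(0)=0$ and
\[
C^{-1}|s|^p-C\le\psi(s)\le C(1+|s|^p).
\]
With $\Psi(v)=\int_0^1\psi(v)$, we consider
\begin{equation}\label{lp}
\partial\Psi(u'(t))+\partial\cE(u(t))\ni0\quad\text{for a.a. }t\in(0,T),\qquad u(0)=0 .
\end{equation}
If $\psi(s)=cs^2$, then $p=2$, and \eqref{lp} has exactly one solution for every convex l.s.c.\ $\cE$ that is finite at $0$ \cite{Bre}.

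\begin{theorem}[Convex energies]\label{th:convex}
Suppose that $\psi$ is not of the form $cs^2$.
\begin{enumerate}[\rm(a)]
\item There is a convex Lipschitz $\cE:V\to[1,\infty)$ with bounded sublevels such that \eqref{lp} has no solution for any $T>0$.
\item There is a convex l.s.c.\ $\cE:V\to[1,+\infty]$ with compact sublevels such that \eqref{lp} has two distinct solutions on $[0,1]$.
\end{enumerate}
\end{theorem}

The theorem applies to the $L^p$ gradient flow $|u'|^{p-2}u'+\partial\cE(u)\ni0$ for all $p\neq2$. In $L^2$ it applies to $\operatorname{Sign}(u')+u'+\partial\cE(u)\ni0$, and to every smooth nonquadratic $\psi$ with $1\le\psi''\le1+\eps$. In these three cases, the energy in (a) satisfies every hypothesis of \cite[Thm.~4.4]{MRS} except compactness. Among the hypotheses of Theorem~\ref{th:main}, it violates only (E4).

\section{Convex energies in $L^p$: proof of Theorem~\ref{th:convex}}\label{s:convex}
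\head{Outline of the proof.}
We work in a subspace consisting of a clock variable and a sequence of blocks. Since $\psi$ is not quadratic, a background force can switch the mobility of a block between two values. This lets us transfer a signal from block $n+1$ to block $n$ with a gain. Infinitely many transfers take place before any positive time, so a signal can emerge from nothing; this gives (b). If each transfer also shifts the signal in $\ell^2$, and small seeds prevent it from vanishing, then it has no possible direction; this gives (a).

We treat both parts together, using a Hilbert space $Y$, a linear isometry $Q$ of $Y$, and a vector $e$ with $Q^*e=0$:
\begin{itemize}
\item in case (a), $Y=\ell^2$, $Q$ is the right shift, and $e$ is the first basis vector;
\item in case (b), $Y=\R$, $Q=\mathrm{Id}$, and $e=0$.
\end{itemize}

\subsection{Two mobilities}
Let $k_r$ be the centered Gaussian density of variance $r^2$, and set
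\[
\varphi(\alpha,r):=\int_\R\psi(\alpha+rs)k_1(s)\dd s .
\]
This function is convex on $\R^2$, even in $r$, and smooth for $r>0$. There,
\begin{gather*}
\partial_r\varphi=r\nu,\qquad\text{where }\nu(\alpha,r):=\int k_r(s-\alpha)\,\psi''(\mathrm ds),\\
\rD^2\varphi[h,h]=\int\Big(h_1+h_2\frac{s-\alpha}r\Big)^2k_r(s-\alpha)\,\psi''(\mathrm ds).
\end{gather*}
The nonnegative tempered measure $\psi''$ has unbounded support, since $\psi$ is superlinear. Hence $\nu>0$ and $\rD^2\varphi$ is positive definite.

If $\nu(\cdot,1)$ were constant, the Fourier transform would show that $\psi''$ is constant, and then $\psi(s)=cs^2$. So there are $\alpha_1,\alpha_2$ such that the numbers $m_i:=1/\nu(\alpha_i,1)$ satisfy $m_1<m_2$. Put $f_i:=\rD\varphi(\alpha_i,1)\in\R^2$; its second component is $1/m_i$.

A \emph{block} is an element $b=(a,y)$ of $\R^2\times Y$, with $a=(\alpha,\beta)$. Define
\[
\Phi(b):=\varphi\big(\alpha,(\beta^2+|y|^2)^{1/2}\big).
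\]
This is a convex function with $\Phi(0)=0$ and $p$-growth.

\begin{lemma}\label{l:mob}
There is $M_0\ge1$ with the following property. If $(f,\zeta)\in\partial\Phi(a,y)$, with $f$ on the segment $[f_1,f_2]$ and $|\zeta|\le1$, then $|(a,y)|\le M_0$ and $y=\mu\zeta$ for some $\mu\in[0,M_0]$. Moreover, for every $\delta>0$ there is $\kappa\in(0,1]$ such that, if $f=f_i$ and $|\zeta|\le\kappa$, one can take $|\mu-m_i|\le\delta m_i$.
\end{lemma}
\begin{proof}
The bound on $(a,y)$ follows from the growth of $\Phi$. Write $f=(f^\alpha,f^\beta)$, $\varrho=|(f^\beta,\zeta)|\ge1/m_2$, and $r=|(\beta,y)|$. The point $(a,y)$ maximizes $\la(f,\zeta),\cdot\ra-\Phi$. By rotation invariance in $(\beta,y)$,
\[
(\beta,y)=\frac r\varrho(f^\beta,\zeta),\qquad(f^\alpha,\varrho)\in\partial\varphi(\alpha,r).
\]
So $\mu=r/\varrho$ is bounded. Near $(\alpha_i,1)$, the function $\varphi$ is strictly convex and $\rD\varphi$ is a local diffeomorphism. Thus, if $f=f_i$ and $\zeta\to0$, then $(\alpha,r)\to(\alpha_i,1)$ and $\mu\to m_i$.
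\end{proof}

\subsection{The subspace and the energy}
Since $\cos^K(\pi/2K)\to1$, we can choose an integer $K\ge2$, then $\delta\in(0,\frac14)$ and $\lambda\in(0,1)$, such that
\begin{equation}\label{gain}
\Gamma:=\lambda\Lambda(\cos\Delta-2\delta)^K>1,\qquad\text{where }\Delta:=\frac\pi{2K},\quad\Lambda:=\Big(\frac{\lambda m_2}{m_1}\Big)^{1/2}.
\end{equation}
Take $\kappa$ from Lemma~\ref{l:mob}. Set $\eps:=\kappa/(K(1+\Lambda/\lambda))$, $c_j:=\cos(j\Delta)$ and $s_j:=\sin(j\Delta)$. For $n\ge1$, define convex functions of the blocks $b_n=(a_n,y_n)$ and $b_{n+1}$ by
\begin{align*}
G_{n,0}&:=\la f_1-f_2,a_n\ra-\eps n^{-2}\la e,y_n\ra,\\
G_{n,j}&:=\eps\,|c_jQ^*y_n-s_j\Lambda y_{n+1}|,\qquad1\le j\le K-1 .
\end{align*}
Fix $L$, independent of $n$ and $j$, such that
\begin{equation}\label{L}
|G_{n,j}|<Lx\qquad\text{whenever }x>0\text{ and }|b_n|,|b_{n+1}|\le M_0x.
\end{equation}

\head{Switches.}
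Let $J_1,\dots,J_{K-1},J_0$ be disjoint nondegenerate compact intervals in $(\lambda,1)$, listed from left to right. Choose smooth functions $\chi_j:\R\to[-1,1]$ as follows.
\begin{itemize}
\item For $j\ge1$, $\chi_j=-1$ outside $J_j$, and $\chi_j=1$ on a nondegenerate subinterval $J_j'$.
\item $\chi_0=1$ to the left of $J_0$, and $\chi_0=-1$ to its right.
\end{itemize}
The second derivative of $Lx\chi_j(x)$ has compact support. Hence $Lx\chi_j(x)=h_j^+(x)-h_j^-(x)$ with $h_j^\pm$ convex and Lipschitz. Let $L'$ be a common Lipschitz constant, and put
\[
H_{n,j}:=\max\big\{G_{n,j}+\lambda^nh_j^+(\lambda^{-n}x),\ \lambda^nh_j^-(\lambda^{-n}x)\big\}.
\]
These functions are jointly convex in $(x,b_n,b_{n+1})$, and uniformly Lipschitz.

For fixed $x$, a subgradient of $H_{n,j}$ in the blocks is $\theta$ times a subgradient of $G_{n,j}$, with $\theta\in[0,1]$. The two entries of the maximum differ by $G_{n,j}+Lx\chi_j(\lambda^{-n}x)$. So, in the situation of \eqref{L},
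\begin{equation}\label{switch}
\theta=1\ \text{ (``on'') if }\chi_j(\lambda^{-n}x)=1,\qquad\theta=0\ \text{ (``off'') if }\chi_j(\lambda^{-n}x)=-1.
\end{equation}

\head{The subspace.}
Fix $n_0\ge1$ with $(1+KL')\sum_{n\ge n_0}\lambda^n\le\frac12$. Take disjoint intervals $\Omega_*$ and $\Omega_n$, $n\ge n_0$, in $(0,1)$, with $|\Omega_*|=\frac12$ and $|\Omega_n|=\lambda^n$. Regard $\Omega_n$ as a probability space. Independent standard Gaussian variables provide a linear map $g_n:\R\times Y\to L^p(\Omega_n)$ such that $g_n(h)$ is a centered Gaussian of variance $|h|^2$.

Let $X$ consist of the $u\in L^p(0,1)$ that equal a constant $x$ on $\Omega_*$, have the form $\alpha_n+g_n(\beta_n,y_n)$ on each $\Omega_n$, and vanish elsewhere. On $X$, the quantity $\|u\|^p$ is comparable to $|x|^p+\sum\lambda^n|b_n|^p$. So $X$ is closed, and
\[
\Psi(u)=\tfrac12\psi(x)+\sum_{n\ge n_0}\lambda^n\Phi(b_n)\qquad\text{for }u\in X.
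\]
With $\ell:=2+\max\partial\psi(1)$, we define
\[
E(u):=-\frac\ell2x+\sum_{n\ge n_0}\lambda^n\Big(-\la f_1,a_n\ra+\sum_{j=0}^{K-1}H_{n,j}\Big).
\]
This functional is convex and Lipschitz on $X$.

\subsection{Amplification}
Let $u\in W^{1,1}(0,T;X)$ satisfy
\begin{equation}\label{X}
\partial(\Psi|_X)(u')+\partial E(u)\ni0\quad\text{in }X^*\text{ a.e.},\qquad|b_n(0)|\le M_0x(0)\quad\text{for all }n.
\end{equation}
We restrict the inclusion to the clock, or to one or two blocks. In the block variables only finitely many terms of $E$ then vary, so the convex sum rule applies.

The series in $E$ is $\frac12$-Lipschitz in $x$, so $\partial\psi(x')$ meets $[\ell-1,\ell+1]$. Therefore
\begin{equation}\label{clock}
1\le x'\le M_1\quad\text{a.e.},
\end{equation}
with $M_1$ depending only on $\psi$.

For block $n$ we get $(f,\zeta_n)\in\partial\Phi(b_n')$, where $-\lambda^n(f,\zeta_n)$ is a partial subgradient of $E$. Here $f=f_1+\theta(f_2-f_1)$, and $\theta$ is the multiplier of $H_{n,0}$. Only the terms $H_{n,j}$ and $H_{n-1,j}$ contribute to $\zeta_n$, so $|\zeta_n|\le\eps K(1+\Lambda/\lambda)=\kappa$. Lemma~\ref{l:mob} gives
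\begin{equation}\label{block}
|b_n'|\le M_0,\qquad y_n'=\mu_n\zeta_n,\qquad0\le\mu_n\le M_0 .
\end{equation}
It also gives $|\mu_n-m_2|\le\delta m_2$ when $H_{n,0}$ is on, and $|\mu_n-m_1|\le\delta m_1$ when it is off. By \eqref{clock} and \eqref{block}, $|b_n(t)|\le M_0x(t)$. Hence \eqref{switch} holds for all $t>0$.

Let $T_n$ be the time at which $x=\lambda^n$, when it exists, and put $w_n:=\lambda^{-n}y_n(T_n)$.

\begin{lemma}\label{l:amp}
There is $c_*>0$, independent of $u$ and $n$, with the following property. If $n\ge n_0$, $x(0)\le\lambda^{n+1}$, $x(T)\ge\lambda^n$ and $y_n(0)=0$, then
\[
Q^*w_n=\sigma_nw_{n+1}\quad\text{for some }\sigma_n\ge0,\qquad|Q^*w_n|\ge\min\{\Gamma|w_{n+1}|,c_*\}.
\]
\end{lemma}
\begin{proof}
Put $z=Q^*y_n$ and $W=\Lambda y_{n+1}$. Before $T_{n+1}$ only $H_{n,0}$ acts on $y_n$, so $\zeta_n\in\R e$ and $z(T_{n+1})=0$.

On $[T_{n+1},T_n]$, the terms $H_{n+1,j}$ with $j\ge0$, and $H_{n-1,j}$ with $j\ge1$, are off. So $z$ and $W$ are constant, except during the $K-1$ \emph{steps} in which $\lambda^{-n}x\in J_j$ for some $j\ge1$. During step $j$ the term $H_{n,0}$ is on. Writing $d=c_jz-s_jW$, we have
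\[
\zeta_n=\eps n^{-2}e-\eps\theta c_jQ\omega,\qquad\zeta_{n+1}=\eps\theta s_j\frac\Lambda\lambda\,\omega,\qquad\omega\in\partial|\cdot|(d),\quad\theta\in[0,1].
\]
Moreover $\theta=1$ when $\lambda^{-n}x\in J_j'$. By the choice of $\Lambda$, and with $\gamma:=\eps m_2\theta$,
\begin{equation}\label{plane}
z'=-Ac_j\gamma\omega,\qquad W'=Bs_j\gamma\omega,\qquad d'=-(Ac_j^2+Bs_j^2)\gamma\omega,
\end{equation}
where $A(t),B(t)\in[1-\delta,1+\delta]$.

It follows that $|d|$ is nonincreasing, and that the direction of $d$ is constant as long as $d\ne0$. Once $d$ vanishes, $d'=0$ a.e., so $\gamma\omega=0$ and nothing moves for the rest of the step. If $w_{n+1}=0$, nothing moves at all and the lemma holds. Otherwise, by induction on $j$, both vectors stay parallel to $\hat w=w_{n+1}/|w_{n+1}|$. We write $z=Z\hat w$ and $W=\bar Z\hat w$.

We claim that $Z\ge0$ and $\bar d:=c_jZ-s_j\bar Z\le0$ throughout step $j$. This is true at the start of step~$1$. If it is true at the start of step $j$, then $\bar d$ cannot change sign, and as long as $\bar d<0$,
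\[
Z'=Ac_j\gamma\ge0,\qquad\bar Z'=-Bs_j\gamma .
\]
So the claim persists during the step, and $\bar Z\ge0$. Since $c_{j+1}\le c_j$ and $s_{j+1}\ge s_j$, it also holds at the start of step $j+1$. In particular, $Z$ is nondecreasing on $[T_{n+1},T_n]$, which gives $\sigma_n\ge0$. We now distinguish two cases.

\emph{Some step $j$ ends with $d\ne0$.} Then $Z'\ge(1-\delta)\eps m_2\sin\Delta$ whenever $\lambda^{-n}x\in J_j'$. By \eqref{clock}, this lasts for a time at least $\lambda^n|J_j'|/M_1$. Hence $Z(T_n)\ge c_*\lambda^n$ for a fixed $c_*>0$.

\emph{Every step ends with $d=0$.} Then $(\bar Z,Z)=R_j(c_j,s_j)$ at the end of step $j$, and we put $R_0=\Lambda\lambda^{n+1}|w_{n+1}|$. In step $j$, the quantity $P=c_j\bar Z+s_jZ$ starts at $R_{j-1}\cos\Delta$ and ends at $R_j$. Meanwhile $\bar d$ increases from $-R_{j-1}\sin\Delta$ to $0$. While $\bar d<0$, \eqref{plane} gives
\[
|P'|=|A-B|c_js_j\gamma\le\delta\gamma\le2\delta\,\bar d'.
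\]
Thus $R_j\ge(\cos\Delta-2\delta)R_{j-1}$. Since $s_{K-1}=\cos\Delta$, we conclude from \eqref{gain} that
\[
Z(T_n)\ge(\cos\Delta-2\delta)^KR_0=\Gamma\lambda^n|w_{n+1}|.\qedhere
\]
\end{proof}

\subsection{Proof of part (a)}
\head{Step 1: nonexistence in $X$.}
Suppose that $u$ satisfies \eqref{X} with $u(0)=0$. For all large $n$, the time $T_n$ exists, and $\lambda^n/M_1\le T_n\le\lambda^n$.

Only $H_{n,0}$ acts on $\la e,y_n\ra$. The derivative of this component lies in $[0,M_0\eps n^{-2}]$, and it is at least $(1-\delta)m_2\eps n^{-2}$ before $T_{n+1}$. Since $QQ^*+e\otimes e=\mathrm{Id}$, Lemma~\ref{l:amp} yields
\[
w_n=\sigma_nQw_{n+1}+\eta_ne,\qquad C^{-1}n^{-2}\le\eta_n\le Cn^{-2},
\]
with $C$ independent of $n$. Iterating the lower bound of the lemma, we get
\[
|w_n|\ge\min\{\Gamma^k\eta_{n+k},c_*\}\qquad\text{for all }k.
\]
As $\Gamma>1$, this means $|w_n|\ge c_*$. Then $\sigma_n>0$, and the unit vectors $\hat w_n=w_n/|w_n|$ satisfy $|\hat w_n-Q\hat w_{n+1}|\le2\eta_n/c_*$. For $n$ large, therefore,
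\[
|\hat w_n-Q^k\hat w_{n+k}|\le\frac2{c_*}\sum_{i\ge n}\eta_i\le1\qquad\text{for all }k .
\]
But $|\la\hat w_n,Q^k\hat w_{n+k}\ra|\le|(Q^*)^k\hat w_n|\to0$ as $k\to\infty$. So the left-hand side tends to $\sqrt2$, a contradiction.

\head{Step 2: extension to $L^p$.}
Let $L_E$ be the Lipschitz constant of $E$. Then $\bar E(u):=\inf_{w\in X}(E(w)+L_E\|u-w\|)$ is a convex $L_E$-Lipschitz extension of $E$ to $V$. Put $\cE:=\bar E+M\dist(\cdot,X)$, and let $u$ solve \eqref{lp}.

At a.e.\ time with $u(t)\notin X$, the force is $\xi=\xi_1+M\xi_2$. Here $\|\xi_1\|_*\le L_E$, and $\xi_2$ is a subgradient of the distance, of norm one. The Fenchel identity and inequality give
\[
M\frac{\mathrm d}{\mathrm dt}\dist(u,X)=\la\xi-\xi_1,u'\ra=-\Psi(u')-\Psi^*(-\xi)-\la\xi_1,u'\ra\le\Psi^*(-\xi_1)-\Psi^*(-\xi).
\]
Now $\Psi^*$ is bounded on bounded sets and coercive, and $\|\xi\|_*\ge M-L_E$. So the right-hand side is negative if $M$ is large. Hence $u$ stays in $X$ and satisfies \eqref{X}, which Step~1 excludes.

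Finally, we add $M'(\|u\|-1)^++M''$ to $\cE$, with large constants $M'$ and $M''$. This makes $\cE\ge1$ with bounded sublevels, and does not change the equation near $0$. \qed

\subsection{Proof of part (b)}
Now the blocks are three-dimensional. With $R=2+M_0+M_1$, the convex set
\[
\cC:=\{u\in X:\ |x|\le R,\ |b_n|\le R\text{ for all }n\}
\]
is compact. Let $\cE=E+\text{const}\ge1$ on $\cC$, and $\cE=+\infty$ elsewhere.

Theorem~\ref{th:main} applies to $\cE$ in the reflexive space $X$. Indeed, (E3a) is the convex sum rule, (E4) follows as in Remark~\ref{rem:MRS}, and (E5) is the chain rule for convex functionals \cite[Sec.~2.2]{MRS}. For $k>n_0$, let $(u^k,\xi^k)$ be a solution on $[0,1]$ whose initial datum has $x=y_k=\lambda^k$ and all other coordinates zero.

As long as the constraint on the clock, or on a given block, is inactive, the corresponding speed bound in \eqref{clock} or \eqref{block} holds. By the choice of $R$, no constraint ever becomes active. So the subgradient inequality for $E$ holds for all variations of finitely many coordinates. By density, $\xi^k\in\partial E(u^k)$, and $u^k$ satisfies \eqref{X}. For this solution $T_k=0$, $w_k=1$ and $T_{n_0}\le1$. Applying Lemma~\ref{l:amp} for $n=k-1,\dots,n_0$, we obtain
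\begin{equation}\label{signal}
\max_{[0,1]}|y_{n_0}^k|\ge\lambda^{n_0}\min\{1,c_*\}.
\end{equation}

The curves $u^k$ are uniformly Lipschitz with values in $\cC$, and the $\xi^k$ are uniformly bounded. Along a subsequence, $u^k\to u$ uniformly, while $(u^k)'\weakto u'$ and $\xi^k\weakto\xi$ weakly in $L^2$ in time. Then $u(0)=0$ and $\xi\in\partial E(u)$ a.e. Passing to the limit in \eqref{edb}, we find
\[
\int_0^1\big(\Psi(u')+(\Psi|_X)^*(-\xi)\big)\dd t\le E(0)-E(u(1))=-\int_0^1\la\xi,u'\ra\dd t .
\]
So $-\xi\in\partial(\Psi|_X)(u')$ a.e., and $u$ satisfies \eqref{X}. By \eqref{signal}, its component $y_{n_0}$ is not identically zero.

The linear map that changes the sign of every $y_n$ preserves $E$, $\Psi|_X$ and $\cC$. It therefore sends $u$ to a different solution of \eqref{X} starting at $0$. Both curves solve \eqref{lp} in $V$. Indeed, by the Hahn--Banach theorem $-\xi(t)$ extends to an element of $\partial\Psi(u'(t))$, and every extension of $\xi(t)$ belongs to $\partial\cE(u(t))$. \qed

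\section{The space and the chain rule}\label{s:further}
\subsection{Proof of Theorem~\ref{th:rnp}}
Write $V=\R e\oplus V_0$, with $V_0$ a closed hyperplane. Since $V_0$ lacks the RNP, there is a nowhere differentiable $1$-Lipschitz curve $\gamma:[0,1]\to V_0$ \cite[Thm.~5.21]{BL}. Put $\Gamma(s)=se+\gamma(s)$, $D=\Gamma([0,1])$, and
\[
\Psi(se+v_0)=\tfrac12s^2+\tfrac12\|v_0\|^2,\qquad\cE(\Gamma(s))=2-s .
\]
Let $\rF(\Gamma(s))=\{\xi:\la\xi,e\ra\le-\frac12\}$ for $s<1$, and $\rF(\Gamma(1))=V^*$.

Conditions \eqref{P1}, \eqref{P2}, (E1) and (E2) are clear. So is (E4), because the slope equals $\frac18$ for $s<1$ and $0$ for $s=1$.

For (E3b), let $z=\Gamma(s_0)$, and let $\Gamma(s)$ be a minimizer, with $s<1$. Comparison with $z$ gives $s\ge s_0$. Comparison with $\Gamma(s+h)$, as $h\downarrow0$, gives $1\le2(s-s_0)/r$. Hence every $\zeta\in\partial\Psi((\Gamma(s)-z)/r)$ has $\la\zeta,e\ra=(s-s_0)/r\ge\frac12$, that is, $-\zeta\in\rF(\Gamma(s))$. For $s=1$ there is nothing to check.

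Finally, let $u=\Gamma(s(\cdot))$ belong to $W^{1,1}(0,T;V)$. If $u'(t)$ exists and $s'(t)\ne0$, then $\gamma$ is differentiable at $s(t)$, which is impossible. So $u$ is constant, and (E5) holds. The constant curve $\Gamma(0)$ is not a solution, since $\partial\Psi(0)=\{0\}$ and $0\notin\rF(\Gamma(0))$. \qed

\subsection{Proof of Theorem~\ref{th:chain}}
We write $u=(x,y)\in\R\times\R^2$ and $\hat y=y/|y|$. Let $\mu>0$ be small and $\eps=\mu^3$. The constants implied by $O(\cdot)$ do not depend on $\mu$.

\head{Step 1: the potentials.}
Let $a(s)=(s,s^2-1)$, so that $|a(s)|^2\ge\frac34$ for all $s$. Take $\varrho\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ near $[1,5]\times\overline{B_1}$, and define
\[
\Psi^*(f,q):=\tfrac12f^2+\tfrac12|q|^2+\mu\varrho(f,q)f\,\la a(3-f),q\ra .
\]
For small $\mu$, this function and its conjugate $\Psi$ are smooth and uniformly convex, with minimum $0$ at the origin.

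Take $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\mathbb Z}\chi(2^kr)^2=1$ for $r>0$, and define
\[
g(x,r):=\sqrt2\,\eps\sum_{k\in\mathbb Z}2^{-k}\chi(2^kr)\sin(2^kx/\eps),\qquad\cE(x,y):=-3x+g(x,|y|)+\frac\mu{10}|y| .
\]
For each $r$, at most two consecutive terms of the sum are nonzero. So $w:=\partial_xg$ satisfies $|w|\le2$ and $\partial_rw=O(1/r)$, while $\partial_rg=O(\eps)$ and $g=O(\eps r)$. Thus $\cE$ is Lipschitz. As in Section~\ref{s:convex}, a modification outside the unit ball and an additive constant make it coercive and at least $1$.

For $y\ne0$ we have $-\rD\cE=(3-w,-\frac\mu{10}\hat y+O(\eps))$. Hence every $(f,q)\in-\rF(x,y)$ satisfies $1\le f\le5$ and $|q|\le\mu/5$, also when $y=0$.

\head{Step 2: a solution must leave the axis.}
A solution starting at $0$ satisfies $u'=\rD\Psi^*(f,q)$ with $(f,q)\in-\rF(u)$, that is,
\[
x'=f+O(\mu^2),\qquad y'=\mu f\,a(3-f)+q .
\]
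In particular $|y'|\ge\mu(\frac{\sqrt3}2-\frac15)>0$, so $y\not\equiv0$. We may use $x$ as the parameter. Then $y$ is $1$-Lipschitz, and wherever $y\neq0$,
\begin{equation}\label{dydx}
\frac{\mathrm dy}{\mathrm dx}=\mu\,a\big(w(x,|y|)\big)-\frac\mu{10f}\,\hat y+O(\mu^3).
\end{equation}

\head{Step 3: it cannot do so.}
Let $x_1$ maximize $|y|$. Put $y_1=y(x_1)$ and $r_1=|y_1|$, so that $0<r_1\le x_1$. The function $w(\cdot,r_1)$ has a period $l\le4\pi\eps r_1$, with mean $0$ and mean square $\sum_k\chi(2^kr_1)^2=1$. Therefore $a(w(\cdot,r_1))$ has mean zero.

On $[x_1-l,x_1]$ we have $|y-y_1|\le l$. Hence $\hat y=\hat y_1+O(\eps)$ and $w(x,|y|)=w(x,r_1)+O(\eps)$ there. Integrating \eqref{dydx}, we get
\[
\la y_1-y(x_1-l),\hat y_1\ra\le l\Big(-\frac\mu{50}+O(\mu^3)\Big)<0 .
\]
Thus $|y(x_1-l)|>r_1$, a contradiction. \qed

\section{Proof of Theorem~\ref{th:main}}\label{s:proofs}
The argument follows De Giorgi's method, as developed in \cite{AGS,MRS}. The idea of regularizing the potential in the one-step estimate is taken from \cite{MR}. We use a radial average, which requires no smooth norm. We also keep the regularization fixed within each step, so that no compactness of the forces is needed.

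\subsection{Discrete energy inequality}
For $k\ge1$, put
\begin{equation}\label{lip}
\Psi_z^k(v):=\sup_{\|\xi\|_*\le k}\big(\la\xi,v\ra-\Psi_z^*(\xi)\big).
\end{equation}
These functions are convex, $k$-Lipschitz and nonnegative. They vanish at $0$ and increase to $\Psi_z$. If $\cG(z)\le R$ and $M\le k$, then $\Psi_z^k(v)\ge M\|v\|-c_{R,M}$.

\begin{lemma}\label{l:dg}
For every $R>0$ there are $C>0$ and a function $\omega$, with $\omega(\tau)\to0$ as $\tau\to0$, having the following property. Let $\cG(z)\le R$ and $0\le t<t+\tau\le T$. Let $U$ minimize $\tau\Psi_z((\cdot-z)/\tau)+\cE_{t+\tau}$. Then there is $\rho\in L^1(t,t+\tau)$, with $\rho\ge-C$, such that
\begin{equation}\label{dg}
\tau\Psi_z\Big(\frac{U-z}\tau\Big)+\int_t^{t+\tau}\rho\dd s+\cE_{t+\tau}(U)\le\cE_t(z)+\tau^2 .
\end{equation}
Moreover, for a.a.\ $s\in(t,t+\tau)$ there is $w\in D$ with $\|w-z\|\le\omega(\tau)$, $\cG(w)\le C$ and $\cS_s(z,w)\le\rho(s)$.
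\end{lemma}

\begin{proof}
Under (E3b), put $\Theta=\Psi_z$. Under (E3a), consider for $k\ge2$
\[
\Theta_k(v):=\int_0^1\Psi_z^k\big((1-s/k)v\big)\dd s .
\]
These functions are convex and Lipschitz, and they increase with $k$. They are radially differentiable, because
\[
\Theta_k(\lambda v)=\frac k\lambda\int_{\lambda(1-1/k)}^\lambda\Psi_z^k(sv)\dd s .
\]
Moreover $\Psi_z^k((1-1/k)v)\le\Theta_k(v)\le\Psi_z(v)$. By the lower semicontinuity of $\Psi_z$, it follows that $\Theta_k\uparrow\Psi_z$.

The functionals $\tau\Theta_k((\cdot-z)/\tau)+\cE_{t+\tau}$ increase with $k$ and have weakly compact sublevels. So their minima converge to the minimum of their limit. We take $\Theta=\Theta_k$, with $k\ge1/\tau$ so large that these two minima differ by at most $\tau^2$.

In both cases $\Theta\le\Psi_z$, and $\Theta(v)\ge\frac M2\|v\|-c_{R,M}$ for $M\le1/\tau$. For $0<r\le\tau$, let
\[
\phi(r):=\min_w\Big\{r\Theta\Big(\frac{w-z}r\Big)+\cE_{t+r}(w)\Big\}.
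\]
Let $w_r$ be any minimizer, and $v_r=(w_r-z)/r$. Since $\phi(r)\le\cE_{t+r}(z)\le R$, we have
\[
\cG(w_r)\le R_1:=(1+C_1T)R,\qquad\|w_r-z\|\le\omega(\tau):=\inf_{0<M\le1/\tau}\frac2M(R+\tau c_{R,M}),
\]
and $\omega(\tau)\to0$. Using $w_r$ as a competitor for $\phi(r+h)$, with $h>0$, we get
\begin{equation}\label{comp}
\phi(r+h)-\phi(r)\le\big[\cE_{t+r+h}(w_r)-\cE_{t+r}(w_r)\big]+\Big[(r+h)\Theta\Big(\frac{rv_r}{r+h}\Big)-r\Theta(v_r)\Big].
\end{equation}
The second bracket is nonpositive, by convexity. Hence $\phi(r)-C_1R_1r$ is nonincreasing. Also $\phi(0+)\le\cE_t(z)$, so $\phi(\tau)\le\cE_t(z)+\int_0^\tau\phi'$. This gives \eqref{dg}, with $\rho(t+r):=-\phi'(r)\ge-C_1R_1$.

Let $r<\tau$ be a point of differentiability of $\phi$. By (E3), there is $\xi\in\rF_{t+r}(w_r)$ with $-\xi\in\partial\Theta(v_r)$. By radial differentiability, the derivative at $h=0$ of the second bracket in \eqref{comp} is
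\[
\Theta(v_r)+\la\xi,v_r\ra=-\Theta^*(-\xi)\le-\Psi_z^*(-\xi).
\]
Dividing \eqref{comp} by $h$ and using (E2), we obtain
\[
\phi'(r)\le\rP_{t+r}(w_r,\xi)-\Psi_z^*(-\xi)\le-\cS_{t+r}(z,w_r).\qedhere
\]
\end{proof}

\subsection{A priori estimates and compactness}
Testing \eqref{scheme} with $U_\tau^{n-1}$ gives
\[
\tau\Psi_{U_\tau^{n-1}}\Big(\frac{U_\tau^n-U_\tau^{n-1}}\tau\Big)+\cE_{t_n}(U_\tau^n)\le(1+C_1\tau)\,\cE_{t_{n-1}}(U_\tau^{n-1}).
\]
So $\cG(U^n_\tau)$ and $\int_0^T\Psi_{\Uu}(U_\tau')\dd t$ are bounded, uniformly in $n$ and $\tau$. By \eqref{P1}, the functions $\|U_\tau'\|$ are uniformly integrable. Thus all the points $U_\tau^n$ lie in a fixed set $\cK$ of the form given in (E1). This set is weakly compact, and it is weakly metrizable because $V$ is separable.

Pass to a subsequence such that $\|U_\tau'\|\weakto m$ in $L^1(0,T)$, and such that $\Uo(t)$ converges weakly for rational $t$. By equicontinuity, $\Uo(t)$, $\Uu(t)$ and $U_\tau(t)$ then converge weakly to the same point $u(t)\in\cK$, for every $t$. If $\cK$ is norm compact, the convergence is uniform in norm. Since $\|u(t)-u(s)\|\le\int_s^tm$, the RNP gives $u\in W^{1,1}(0,T;V)$.

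We apply Lemma~\ref{l:dg} on each time step and join the resulting functions into one function $\rho_\tau\ge-C$. Summing \eqref{dg} and using (E2), we obtain
\begin{equation}\label{dedi}
\int_0^t\Psi_{\Uu}(U_\tau')\dd r+\int_0^t\rho_\tau\dd r+\cE_t(\Uo(t))\le\cE_0(u_0)+C\tau\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Passage to the limit}
\head{Step 1: the dissipation.}
Fix $\zeta\in V^*$ and a measurable set $A\subset(0,T)$. Uniform integrability and the pointwise weak convergence of $U_\tau$ give $\int_A\la\zeta,U_\tau'\ra\to\int_A\la\zeta,u'\ra$. By \eqref{P1}, \eqref{P2} and Fatou's lemma, $\limsup\int_A\Psi^*_{\Uu}(\zeta)\le\int_A\Psi_u^*(\zeta)$. So the Fenchel inequality yields, for every simple function $\zeta:(0,t)\to V^*$,
\begin{equation}\label{simple}
\liminf_{\tau\to0}\int_0^t\Psi_{\Uu}(U_\tau')\dd r\ge\int_0^t\big(\la\zeta,u'\ra-\Psi_u^*(\zeta)\big)\dd r .
\end{equation}

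For fixed $\zeta\in V^*$, the function $(z,v)\mapsto\la\zeta,v\ra-\Psi_z^*(\zeta)$ is l.s.c.\ on $\cK\times V$, where $\cK$ carries the weak topology and $V$ the norm topology. This product is second countable. By the Lindel\"of property, the supremum $\Psi_z(v)$ of these functions is already the supremum over a countable family $\zeta_1=0,\zeta_2,\dots$. In \eqref{simple}, choose $\zeta(r)$ to be the best among $\zeta_1,\dots,\zeta_i$, and let $i\to\infty$. Monotone convergence gives
\[
\liminf_{\tau\to0}\int_0^t\Psi_{\Uu}(U_\tau')\dd r\ge\int_0^t\Psi_u(u')\dd r .
\]

\head{Step 2: the energy inequality.}
Put $\rho:=\liminf\rho_\tau$, along the chosen subsequence. By Fatou's lemma, $\rho\in L^1(0,T)$ and $\int_0^t\rho\le\liminf\int_0^t\rho_\tau$. By (E1), $\cE_t(u(t))\le\liminf\cE_t(\Uo(t))$. Together with Step~1 and \eqref{dedi}, this proves \eqref{edi}.

For a.a.\ $t$, Lemma~\ref{l:dg} provides points $w_\tau\Rightarrow u(t)$ with $\cS_t(\Uu(t),w_\tau)\le\rho_\tau(t)$. Hence $\overline\cS_t(u(t))\le\rho(t)$, and (i) is proved.

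\head{Step 3: a measurable selection.}
The map $(z,\xi)\mapsto\Psi_z^*(\xi)$ is Borel on $\cK\times V^*$. Indeed, $z\mapsto\Psi_z^k(v)$ is l.s.c.\ on $\cK$, by \eqref{lip} and \eqref{P2}. For $\|\xi\|_*\le k$, the number $\Psi_z^*(\xi)$ is the supremum of $\la\xi,v\ra-\Psi_z^k(v)$ over a countable dense set of vectors $v$.

Choosing a Borel representative of $\rho$, we see that
\[
\big\{(t,\xi):\ \xi\in\rF_t(u(t)),\ \ \Psi^*_{u(t)}(-\xi)-\rP_t(u(t),\xi)\le\rho(t)\big\}
\]
is a Borel set. By (E4), almost all its sections are nonempty. The weak$^*$ dual of a separable space is a Suslin space. So the von Neumann--Aumann theorem \cite[Thm.~III.22]{CV} gives a measurable selection $\xi$. By (E2), $\rP_t(u,\xi)$ is bounded, so $\Psi_u^*(-\xi)$ is integrable.

\head{Step 4: the energy identity.}
By (E5) and the Fenchel inequality, for a.a.\ $t$,
\[
\frac{\mathrm d}{\mathrm dt}\cE_t(u)\ge\la\xi,u'\ra+\rP_t(u,\xi)\ge-\Psi_u(u')-\Psi_u^*(-\xi)+\rP_t(u,\xi)\ge-\Psi_u(u')-\rho .
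\]
By \eqref{edi} with $t=T$, the integral of the first term does not exceed that of the last. So all three inequalities are equalities a.e. This gives $-\xi\in\partial\Psi_u(u')$ and \eqref{edb}. It also shows that \eqref{edi} is an equality for every $t$.

Each of the three terms on the left of \eqref{dedi} has a lower limit at least equal to the corresponding term of \eqref{edi}. The upper limit of their sum is at most $\cE_0(u_0)$. Hence each term converges, and (ii) is proved. \qed

\end{document}
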